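# Size-Dependent Annihilation of Charged Particles

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine how the density decays in a neutral system of $2N$ overdamped charges that move on a line, interact through the force $r^{-\lambda}$ with $\lambda\le 1/2$, and annihilate on contact. For $0<\lambda<1/2$ we prove that $n(t)\simeq \mathcal A_\lambda N^{(2\lambda-1)/4}t^{-1/2}$ throughout $1\le t\ll N^{\lambda+1/2}$, and that this law fails afterwards. The amplitude $\mathcal A_\lambda$ is found explicitly and remains random as $N\to\infty$. For $\lambda=1/2$ the density is self-averaging, with $n(t)\simeq 2^{-5/4}\pi^{-1}\Gamma(1/4)\,t^{-1/2}[\ln (N/t)]^{-1/4}$. For $\lambda=0$ the mean density is obtained exactly for all $N$ and $t$.

## 1. INTRODUCTION

In low dimensions, the reaction $A+B\to0$ between diffusing particles is governed by fluctuations of the initial state, and its decay laws are known rigorously [1]. Ispolatov and Krapivsky [2] asked what happens when the particles are instead driven by a mutual force $r^{-\lambda}$. They proposed size-independent decay laws in one dimension for $\lambda>1/2$, and observed that for $\lambda\le1/2$ the typical force diverges with the system size $N$.

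For the latter range they suggested, heuristically, $n\sim N^{(2\lambda-1)/4}t^{-1/2}$ at early times, and $n\sim(\ln N)^{-1/4}t^{-1/2}$ at $\lambda=1/2$. The amplitudes and the range of validity were not determined, and their simulations showed no sustained power law. They also left open the density in the Coulomb case $\lambda=0$.

Later scaling and self-consistent theories [3] included diffusion but remained approximate. The longest loop of a random walk bridge, which is related to the lifetime of the Coulomb system, was studied in [4]. Rigorous work has established a height-function description with a comparison principle [5], as well as well-posedness and continuum limits of the particle dynamics [6,7]. These limits describe the net charge. They give no upper bound on the number of particles, because close pairs of opposite charges are invisible in them. We know of no earlier proof of a decay law in the size-dependent range.

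In this paper we prove such laws, with exact amplitudes and over their whole range of validity. There are two obstacles. The force is singular, so the near field must be controlled after the configuration has lost its initial randomness. In addition, alternating arrays of charges are close to equilibrium and might survive for a long time. We overcome the second obstacle by showing that such arrays would make the trajectories more sensitive to the initial data than the comparison principle allows.

Section 2 defines the model and states the results. Section 3 develops the comparison arguments, Section 4 proves the decay laws, and Section 5 discusses them. Appendix A solves the Coulomb case, and Appendix B proves the main deterministic estimate.

## 2. THE MODEL AND DECAY LAWS

Initially, $N$ charges $q_i=+1$ and $N$ charges $q_i=-1$ are placed independently and uniformly on $[0,N]$. They then move on the whole line according to

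$$\dot x_i=q_iE(x_i),\qquad E(x)=\sum_{x_j\ne x}q_j\,\frac{\operatorname{sgn}(x-x_j)}{|x-x_j|^{\lambda}},\tag{1}$$

and opposite charges annihilate when they meet. The density $n(t)$ is the number of survivors divided by $2N$.

Outside Appendix A we take $0<\lambda\le1/2$. We use the well-posedness theorem of [7, Sec. 2]: the solution exists for all times and is unique, its trajectories are continuous, and it depends continuously on the initial positions, uniformly on bounded time intervals. Charges meeting at one point alternate in sign and are replaced by their net charge.

The following picture motivates the results. In a uniform field $F$, the two species would move in opposite directions with speed $|F|$. This is ballistic annihilation [8], whose density for Poisson initial data is $S(|F|t)$, where

$$S(a)=e^{-4a}[I_0(4a)+I_1(4a)]\simeq(2\pi a)^{-1/2}\qquad(a\to\infty).\tag{2}$$

For $\lambda<1/2$, the initial field at the point $xN$ is approximately $N^{1/2-\lambda}G(x)$, where

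$$G(x)=\sqrt2\int_0^1\frac{\operatorname{sgn}(x-y)}{|x-y|^{\lambda}}\,d\mathcal B(y)\tag{3}$$

and $\mathcal B$ is a standard Brownian bridge. We will show that the density is obtained by freezing the initial field and averaging (2) over space.

**Theorem.** *Let $N\to\infty$. In (i) and (ii), let $t=t_N$ be any sequence with $1\le t=o(N^{\lambda+1/2})$.*

*(i) If $0<\lambda<1/2$, then, in distribution,*

$$N^{(1-2\lambda)/4}\,t^{1/2}\,n(t)\ \longrightarrow\ \mathcal A_\lambda=\int_0^1\frac{dx}{\sqrt{2\pi|G(x)|}}.\tag{4}$$

*(ii) If $\lambda=1/2$, then, in probability,*

$$[\ln(N/t)]^{1/4}\,t^{1/2}\,n(t)\ \longrightarrow\ \frac{\Gamma(1/4)}{2^{5/4}\pi}.\tag{5}$$

*(iii) For each $\eta>0$ there is $C_\eta$ such that, for every fixed $\tau\ge1$,*

$$n(\tau N^{\lambda+1/2})\le C_\eta N^{-1/2}\tau^{-2/(3+\lambda)}\tag{6}$$

*with probability at least $1-\eta-o(1)$.*

Extrapolating (4) to the times in (iii) would give $N^{-1/2}\tau^{-1/2}$. Since $2/(3+\lambda)>1/2$, the law (4) cannot extend to $t\gg N^{\lambda+1/2}$.

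The variance of $G(x)$ is

$$\sigma^2(x)=2\,\frac{x^{1-2\lambda}+(1-x)^{1-2\lambda}}{1-2\lambda}-2\,\frac{[x^{1-\lambda}-(1-x)^{1-\lambda}]^2}{(1-\lambda)^2},$$

which is continuous and positive on $[0,1]$. A standard Gaussian $Z$ has $\langle|Z|^{-1/2}\rangle=2^{-1/4}\Gamma(1/4)/\sqrt\pi$. Hence

$$\langle\mathcal A_\lambda\rangle=\frac{\Gamma(1/4)}{2^{3/4}\pi}\int_0^1\sigma(x)^{-1/2}dx<\infty.\tag{7}$$

On the other hand, Jensen's inequality gives $\mathcal A_\lambda\ge(2\pi\|G\|_{L^2})^{-1/2}$, and a centered Gaussian measure charges every ball around zero. So $\mathcal A_\lambda$ is unbounded, and in particular not constant.

## 3. COMPARISON ARGUMENTS

Below, $c$ and $C$ denote positive constants that depend only on $\lambda$.

### The height function

Let $u(x,s)$ be the total charge to the left of $x$ at time $s$, counting a charge at $x$ with weight $1/2$. Write $u_0=u(\cdot,0)$ and $K(z)=\lambda|z|^{-1-\lambda}$. Then

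$$E(x)=\int_0^\infty[2u(x)-u(x+z)-u(x-z)]\,K(z)\,dz.\tag{8}$$

The far field $E^{>R}$ is the part of this integral with $z>R$.

Particle $i$ is a unit step of $u$ at a half-integer level $h=u(x_i)$, which is constant during its life. We call the components of $\{u>h\}$ *islands* and those of $\{u<h\}$ *pits*. Each particle separates an island from a pit, and moves toward the island with velocity $E(x_i)$.

For $a\ge0$, let $T_af(x)$ and $T_{-a}f(x)$ be the minimum and the maximum of $f$ on $[x-a,x+a]$. Then $T_{Fs}u_0$ is the height function of ballistic annihilation in the field $F$ [8]. These operators increase neither uniform distances nor moduli of continuity.

We need the comparison principle [5–7] in the following form. Let $u$ and $\tilde u$ be two solutions, where an integer may be added to $\tilde u$. Put

$$\Delta(s)=\inf\{|x-y|:\ u(x,s)>\tilde u(y,s)\},$$

with jump points excluded. *If $\Delta(0)>0$, then $\Delta$ is nondecreasing.*

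To see this, note that a finite positive $\Delta$ is attained at a step $x_i$ of $u$ and a step $\tilde x_j$ of $\tilde u$. By minimality, $u(x_i+z)\le\tilde u(\tilde x_j+z)$ for almost all $z$, which forces the two steps to have the same sign and level. By (8), $E(x_i)\ge\tilde E(\tilde x_j)$, so they do not approach each other. Collisions only remove intervals of constancy and cannot decrease $\Delta$.

Taking $\tilde u=u+k$ with $k=1,2,\dots$ shows that *the modulus of continuity of $u$ does not increase in time.*

### Sensitivity of the survivors

Let $u^\theta$ be the solution with initial positions $x_i(0)-q_i\theta$. Comparison gives, at all times,

$$u^{\theta+\theta'}\ge T_{-\theta'}u^\theta\qquad(\theta'>0).\tag{9}$$

Our use of this ordered family is modeled on the standard argument that almost every level set in a level-set flow does not fatten [9].

First, almost surely all collisions are binary. Consider a range of $\theta$ in which the initial order is fixed. Follow each initial island or pit through its mergers until it shrinks to a point. By (9) and continuity of trajectories, a finite lifetime is strictly increasing in $\theta$ for an island and strictly decreasing for a pit. A collision of three or more particles kills an island and a pit simultaneously, so it occurs for only finitely many $\theta$. Fubini's theorem gives the claim.

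Now fix $t$ and a configuration with binary collisions. Define

$$\mathcal F(\theta)=\int u^\theta(x,t)\,dx,\qquad W=\liminf_{\theta\downarrow0}\frac{\mathcal F(\theta)-\mathcal F(0)}{\theta}.$$

A particle $i$ that survives at time $t$ stays a positive distance from all others during $[0,t]$. For small $\theta$ it therefore has an isolated counterpart $x_i^\theta$ at the same level. By (9), $\delta_i=q_i(x_i-x_i^\theta)\ge\theta$ at all times. Choose a sequence $\theta\downarrow0$ that realizes $W$ and along which every $\delta_i(t)/\theta$ has a limit $w_i\in[1,\infty]$. Then

$$\sum_{\text{survivors}}w_i\le W.\tag{10}$$

Let $\mathcal S$ be any set of survivors. Form $\hat u$ from $u$ by moving only the steps $i\in\mathcal S$ to $x_i^\theta$. Then $\hat u\le u^\theta$, with equality near those steps. By (8), $\dot\delta_i\ge E(x_i)-\hat E(x_i^\theta)$. Applying the mean value theorem to (1), we get

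$$\dot\delta_i\ge\sum_{j\in\mathcal S\setminus\{i\}}K_{ij}\delta_j-\delta_i\sum_{j\ne i}q_iq_jK_{ij}.$$

The second sum runs over all particles then alive. The difference quotients $K_{ij}$ are symmetric on $\mathcal S$ and tend uniformly to $K(x_i-x_j)$. Divide by $\delta_i$, sum over $\mathcal S$, use $\delta_i/\delta_j+\delta_j/\delta_i\ge2$, and integrate. For $0\le s\le t$ this yields

$$\int_s^t\Big[\sum_{i\in\mathcal S}\gamma_i+\sum_{i\ne j\in\mathcal S}K(x_i-x_j)\Big]ds'\le\sum_{i\in\mathcal S}\ln w_i,\qquad \gamma_i=-\sum_{j\ne i}q_iq_jK(x_i-x_j).\tag{11}$$

Appendix B combines (11) with a maximum principle to prove the following deterministic statement.

**Lemma.** *Let $A\ge1$, $r=(At)^{1/(1+\lambda)}$ and $F\in\mathbb R$, and let $J$ be an interval, possibly $\mathbb R$. Suppose that all collisions are binary and that, for $x\in J$, $y\in\mathbb R$ and $0\le s\le t$,*

$$|u(y,s)-u(x,s)|\le A\Big(1+\frac{|y-x|}r\Big),\qquad |E^{>r}(x,s)-F|\le\frac rt.\tag{12}$$

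*Call a survivor stable if $\ln w_i\le A^\lambda$. After removing a length $C(|F|t+r)$ from each end of $J$, the following hold in the remaining interval.*

*(a) At time $t$, neighboring like charges are at least $cr/A$ apart.*

*(b) $T_{Fs}T_{Cr}u_0\le u(\cdot,s)\le T_{Fs}T_{-Cr}u_0$ for $0\le s\le t$.*

*(c) Every stable survivor satisfies $|x_i(t)-x_i(s)-q_iF(t-s)|\le Cr$ for $t/2\le s\le t$.*

*(d) An interval $I$ with $|I|\ge|F|t+r$ contains at most $CA|I|/r$ stable survivors.*

## 4. PROOF OF THE DECAY LAWS

### Scales and global bounds

Let $1\le t=o(N^{\lambda+1/2})$. Put $H=1/2-\lambda$, $\xi=t^{2/(1+2\lambda)}$ and $\ell=\ln(N/\xi)$, so that $t\xi^H=\xi$ and $\ell\to\infty$. Define

$$\begin{cases}v=(N/\xi)^H,\quad B=v^{1+\lambda}&\text{if }\lambda<1/2,\\ v=\ell^{1/2},\quad B=\ell^{10}&\text{if }\lambda=1/2,\end{cases}$$

and

$$L=\xi v,\qquad\Lambda=\xi B,\qquad b_0=\ell^4v,\qquad\kappa=(\ln v)^2,\qquad\beta=(1+\lambda)H.$$

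The length $L$ is the typical distance traveled. It equals $N^Ht$ for $\lambda<1/2$ and $t\sqrt{\ln(N/t)}$ for $\lambda=1/2$. Thus the left sides of (4) and (5) both equal $\sqrt L\,n(t)$.

For large $N$ we have

$$b_0\le v^9,\qquad \ell^5b_0\le B,\qquad B^H=v^\beta,\qquad L\ll\Lambda\ll N.$$

Since $(1+\lambda)\beta=\frac12-\frac32\lambda^2-\lambda^3$, we can fix $\epsilon>0$ with

$$(1+\lambda)(\beta+2\epsilon)<1/2.\tag{13}$$

We apply the Lemma with $r=\xi b$ for various $b$. Then $A=\sqrt\xi\,b^{1+\lambda}$ and $A/r=L^{-1/2}v^{1/2}b^\lambda$.

On a subinterval of $[0,N]$ of length $z\le N/2$, the initial configuration has bounded density with respect to two independent unit Poisson processes. If $z=o(N)$, the total variation distance between the two laws tends to zero. Doob's exponential inequality therefore gives, for any interval of length $z\ge1$,

$$P(\operatorname{osc}u_0>k\sqrt z)\le Ce^{-ck}.\tag{14}$$

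Take a union bound over intervals with endpoints in $\xi\mathbb Z$, and recall that the modulus of continuity does not increase. With probability tending to one,

$$|u(x,s)-u(y,s)|\le\ell^2\sqrt{\min(|x-y|,N)+\xi}\qquad\text{for all }x,y,s.\tag{15}$$

We work on this event. By (8), it gives $t|E^{>R}|\le C\ell^3\xi v\le\xi b_0$ for all $R\ge\xi$. Hence (12) holds on $\mathbb R$ with $F=0$ and $b=b_0$. By (b), all particles stay within $C\xi b_0=o(\Lambda)$ of $[0,N]$, and

$$\|u(\cdot,s)-u_0\|_\infty\le C\ell^2\sqrt{\xi b_0}\qquad(s\le t).\tag{16}$$

Next we bound $W$. Shifting by $\theta$ changes the initial law by at most $2\theta$ in total variation. The preceding conclusions thus also hold for $u^{1/v}$ with probability tending to one. Let $W^\theta$ be the value of $W$ for the shifted configuration. Since $\mathcal F$ is monotone,

$$\int_0^{1/v}W^\theta d\theta\le\mathcal F(1/v)-\mathcal F(0)\le \frac{2N}v+CN\ell^2\sqrt{\xi b_0}\le NL^9.$$

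The fraction of $\theta\in[0,1/v]$ with $W^\theta>NL^{11}$ is then at most $v/L^2\to0$. Using the total variation bound again, $P(W>NL^{11})\to0$.

Call a survivor *exceptional* if $w_i>L^{12}$. By (10), we may assume that there are at most $N/L$ of these. All other survivors are stable whenever $b\ge v^\epsilon$, because then $A\ge L^\epsilon$.

### Freezing of the field

Tile the line by boxes $I$ of length $\Lambda$ with centers $x_I$, and set $F_I=E^{>\Lambda}(x_I,0)$. Call $I$ *regular* if

$$|u_0(x)-u_0(y)|\le\kappa\sqrt{|x-y|+\xi}$$

for all $x,y$ within distance $B\Lambda$ of $x_I$. By (14), a box is irregular with probability at most $CB^4e^{-c\kappa}$, which decays faster than any power of $v$.

Let $I$ be regular, and let $J_m$ be the interval $|x-x_I|\le m\Lambda$ for a fixed $m$. We claim that

$$t\,|E^{>\Lambda}(x,s)-F_I|\le C_m\kappa\,\xi v^\beta\qquad(x\in J_m,\ s\le t).\tag{17}$$

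By (16), the change in time contributes at most $Ct\Lambda^{-\lambda}\ell^2\sqrt{\xi b_0}\le C\xi B^H$. For the change in space, put $f=u_0-u_0(x_I)$ and write

$$E^{>\Lambda}(x,0)=2\Lambda^{-\lambda}f(x)-\int_{|y-x|>\Lambda}f(y)K(x-y)\,dy.$$

The first term and the region $y\in J_{3m}$ contribute $O(\kappa\Lambda^H)$. Outside $J_{3m}$ we have $|K(x-y)-K(x_I-y)|\le C_m\Lambda|y-x_I|^{-2-\lambda}$. Use regularity up to distance $B\Lambda$ and (15) beyond it. The resulting difference is $O(\Lambda^H[\kappa+\ell^2B^{-1/2}])$. Since $t\Lambda^H=\xi v^\beta$, this proves (17).

We now improve $b$ by iteration. Suppose that (12) holds on $J_m$ with $F\in\{0,F_I\}$ and $b=p$, where $1\le p\le b_0$. The margin in the Lemma is $o(\Lambda)$. So (b) and regularity give, on $J_{m-1}$,

$$|u(\cdot,s)-T_{Fs}u_0|\le C\kappa\sqrt{\xi p},\qquad |u(x,s)-u(y,s)|\le C\kappa\sqrt{|x-y|+\xi p}.\tag{18}$$

It follows that (12) holds on $J_{m-2}$ with $F=F_I$ and any $b$ satisfying

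$$\kappa^3(\sqrt p+v^\beta)\le b\le b_0.$$

Indeed, the first condition in (12) follows from (18) when $|x-y|\le\Lambda$, and from (15) and $B\gg\ell^4$ otherwise. For the second, (17) and (18) give

$$t|E^{>\xi b}-F_I|\le C\kappa\xi\Big[v^\beta+\int_b^B\sqrt{z+p}\,K(z)\,dz\Big]\le C\kappa\xi\,[v^\beta\ln B+\sqrt p\,]\le\xi b.$$

Start from $p=b_0\le v^9$, with $m$ large. After a bounded number of steps we find that *the Lemma applies around every regular box with $F=F_I$ and $b=v^{\beta+\epsilon}$.*

### Distribution of the field

Call a box *inner* if it lies in $[\Lambda,N-\Lambda]$. Put $a_I=tF_I$ and $g_I=a_I/L$. By (8),

$$F_I=\sum_jq_j\operatorname{sgn}(x_I-x_j(0))\,\max(|x_I-x_j(0)|,\Lambda)^{-\lambda}.$$

Pairing positive with negative charges writes $g_I$ as a sum of $N$ independent symmetric variables, each bounded by $2/v$.

For $\lambda<1/2$, the rescaled kernels converge in $L^2$, uniformly in the position of the box. The covariances of the $g_I$ therefore tend to those of $G$. For $\lambda=1/2$,

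$$\operatorname{Var}F_I=2\ln\frac{x_I}\Lambda+2\ln\frac{N-x_I}\Lambda+O(1),$$

while the covariance at distinct fixed values of $x_I/N$ is $O(1)$. In this case the $g_I$ at distinct interior points tend to independent copies of $2Z$.

In both cases $\operatorname{Var}g_I\ge c$ for inner boxes. The Berry–Esseen theorem then gives

$$P(|g_I|\le y)\le Cy\qquad(y\ge1/v).\tag{19}$$

For bounded continuous $\phi$, apply the multivariate central limit theorem to the moments of the following sum. This shows that, in distribution,

$$\frac\Lambda N\sum_{I\text{ inner}}\phi(g_I)\longrightarrow\begin{cases}\int_0^1\phi(G(x))\,dx&\text{if }\lambda<1/2,\\ \langle\phi(2Z)\rangle&\text{if }\lambda=1/2.\end{cases}\tag{20}$$

### Counting the survivors

A contribution is negligible if it is $o(N/\sqrt L)$ in probability. The exceptional survivors are negligible. By (d), a family of boxes with total length $\rho N$ contains at most $C\rho\,v^{1/2}b^\lambda N/\sqrt L$ other survivors. This disposes of three families.

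- **Boxes that are not inner.** Only $O(1)$ of them are occupied. Take $b=b_0$ and note that $(\Lambda/N)v^{1/2}b_0^\lambda\to0$. For $\lambda<1/2$ this uses $1/H>3/2+2\lambda$.
- **Irregular boxes.** Take $b=b_0$. The mean of $\rho$ decays faster than any power of $v$.
- **Regular inner boxes with $|g_I|<v^{\beta+2\epsilon-1}$.** Take $b=v^{\beta+\epsilon}$ and use (19) and (13).

Call the remaining boxes *strong*. In a strong box, $r=\xi v^{\beta+\epsilon}\le v^{-\epsilon}|a_I|$. Let $M_I$ be the number of survivors in $I$, which is the total variation of $u(\cdot,t)$ on $I$. Let $Q_I(a)$ be the total variation of $T_au_0$ on $I$.

We compare them using an elementary fact. If two functions each have at most $k$ monotone pieces and differ by at most $\zeta$, then their total variations differ by at most $2k\zeta$. This follows by evaluating each function at the turning points of the other.

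By symmetry, assume $a_I>0$. Local minima of $T_{a_I}u_0$ have width at least $2a_I$. A local minimum of $u(\cdot,t)$ lies between neighboring charges $(-,+)$. If neither is exceptional, (c) shows that they have separated by at least $a_I-Cr\ge a_I/2$ since time $t/2$. Let $X_I$ be the number of exceptional survivors in $I$. Then (18) gives

$$|M_I-Q_I(a_I)|\le C\kappa\sqrt r\,\Big(\frac\Lambda{|a_I|}+X_I\Big).\tag{21}$$

Both terms are negligible when summed over strong boxes. The first is at most $C\kappa v^{-\epsilon/2}\Lambda L^{-1/2}|g_I|^{-1/2}$, and (19) bounds the mean of $|g_I|^{-1/2}$ on $\{|g_I|\ge1/v\}$. For the second, use $\sum X_I\le N/L$ and $\kappa\sqrt r=o(\sqrt L)$.

It remains to sum the $Q_I(a_I)$. Since $a_I$ depends on $u_0$, we use estimates that are uniform in $a$.

Let $1\le a\le\Lambda$ and $a\le|a'|\le2a$. On a cell of length $a$, the function $T_{a'}u_0$ has at most two monotone pieces. Its variation there is at most twice the oscillation of $u_0$ on the concentric interval of length $5a$. By (14),

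$$\Big\langle\sup_{a\le|a'|\le2a}Q_I(a')^4\Big\rangle^{1/4}\le C\Lambda a^{-1/2}.\tag{22}$$

By Hölder's inequality and (19), strong boxes with $2^k\le|g_I|<2^{k+1}$ contribute at most

$$C\,2^{-k/2}\min(1,2^{3k/4})\,N/\sqrt L$$

in the mean. This is summable over $k\in\mathbb Z$. We may therefore restrict the sum to $\delta\le|g_I|\le1/\delta$ with a continuous cutoff. The error in $\sqrt L\,n(t)$ vanishes as $\delta\to0$, uniformly in large $N$.

For fixed $g\ne0$, replace the configuration near $I$ by a Poisson one. Then $Q_I(gL)$ has mean $2\Lambda S(|g|L)$. Its variance is $O(\Lambda)$, since it is a sum of $O(\Lambda/L)$ finitely dependent cell counts with second moments $O(L)$. As $1\ll L\ll\Lambda$, (2) gives, in probability,

$$\frac{\sqrt L}{2\Lambda}\,Q_I(gL)\longrightarrow(2\pi|g|)^{-1/2}.$$

Ballistic survivors can only disappear as $|g|$ increases, and they move by $O(L)=o(\Lambda)$. A finite mesh of values of $g$, with slightly enlarged or reduced boxes, therefore makes the convergence uniform on $\delta\le|g|\le1/\delta$. By (22), the uniform error also tends to zero in the mean.

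We conclude that $\sqrt L\,n(t)$ is approximated by the left side of (20), with $\phi$ the cutoff version of $(2\pi|g|)^{-1/2}$. Letting $N\to\infty$ and then $\delta\to0$ proves (4). It also proves (5), because

$$\langle(4\pi|Z|)^{-1/2}\rangle=\frac{\Gamma(1/4)}{2^{5/4}\pi}.$$

### Late times

Let $t_*=N^{\lambda+1/2}$ and $\mu=2/(3+\lambda)$. Constants may now depend on $\eta$.

If $|u|\le A/4$ at some time, then this remains true, and (12) holds with $F=0$ on any later time interval. Taking $A=4N$ in (b) gives $|\mathcal F|=O(N^3)$ at any fixed multiple of $t_*$. Averaging over $\theta\in[0,1/N]$ as before gives $W\le N^5$ with probability tending to one. All survivors are therefore stable in the finitely many applications below.

By (14), $|u_0|\le C\sqrt N$ with probability at least $1-\eta$. By (b) and (d), at time $t_*$ there are then at most $C\sqrt N$ particles, all in $[-CN,CN]$. Between collisions, neutrality and (1) give

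$$\frac d{ds}\sum_ix_i^2=2\sum_{i<j}q_iq_j|x_i-x_j|^{1-\lambda}=-\frac{1-\lambda}2\iint[u(x)-u(y)]^2K(x-y)\,dx\,dy\le0.$$

Collisions only remove terms from $\sum x_i^2$. Hence, after time $t_*$, at most $CN^{5/2}/R^2$ particles lie outside $[-R,R]$.

Suppose that $|u|\le A/4$ at time $\tau t_*$, where $A=k\sqrt N\tau^{-\mu}$. This holds at $\tau=1$ if $k$ is large. Apply the Lemma on $[\tau t_*,2\tau t_*]$. There $r=k^{1/(1+\lambda)}R$ with $R=N\tau^{\mu/2}$. By (a), at time $2\tau t_*$,

$$|u|\le \frac{CN^{5/2}}{R^2}+1+\frac{CRA}r\le1+C\big(1+k^{\lambda/(1+\lambda)}\big)\sqrt N\tau^{-\mu}.$$

For $k$ large, independently of $\tau$, and for $N$ large, this reproduces the hypothesis at $2\tau$. Moreover, (d) on $[-r,r]$ and the bound outside $[-R,R]$ show that at most $CA$ particles remain. Induction over $\tau=1,2,4,\dots$ and the monotonicity of $n$ give (6). This completes the proof of the Theorem. ∎

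## 5. DISCUSSION

The $t^{-1/2}$ law suggested in [2] as an early-time estimate holds until only of order $\sqrt N$ particles remain. For $\lambda<1/2$, the field comes from charge fluctuations on the scale of the whole system, so the amplitude differs from sample to sample. At $\lambda=1/2$, all scales between $t$ and $N$ contribute equally. This restores self-averaging and replaces the factor $\ln N$ of [2] by $\ln(N/t)$.

The simulations in [2] showed an initial slope near $-1/2$, followed by a steeper decay. This is consistent with the crossover (6). For $\lambda=0$, Appendix A gives the whole crossover, from $N^{-1/4}t^{-1/2}$ to $1/(4t)$. It replaces the empirical fit $\exp(-0.05\ln^4t)$ of [2].

For $\lambda>0$, our limits hold in distribution or in probability. We have not proved convergence of the mean density, and (6) is only an upper bound, whose exponent we do not claim to be optimal. The range $\lambda>1/2$, where the field does not freeze, is not treated here.

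## APPENDIX A: $\lambda=0$

For a neutral system with $\lambda=0$, Eq. (1) gives $E=2u$. As noted in [2], every particle then has a constant velocity, and the problem reduces to counting loops of a random walk bridge by height and length. We carry out this count.

An island at level $k+1/2$, with $k\ge0$, shrinks at the rate $2(2k+1)$. Its two ends survive exactly when its initial length exceeds $2(2k+1)t$. Pits at negative levels contribute equally.

The sequence of signs is a uniform bridge of $2N$ steps, independent of the ordered positions. An island of $2m$ steps has $C_{m-1}=\frac1m\binom{2m-2}{m-1}$ possible shapes. Removing it leaves a bridge of $2p=2(N-m)$ steps with a marked vertex at height $k$. Let $V(p,k)$ count these marked bridges, and let $\mathcal C(x)=\sum_j C_jx^j$. Splitting the bridge at the marked vertex gives

$$\sum_pV(p,k)x^p=\frac{x^k\mathcal C^{2k}}{1-4x}=\sum_{j\ge k}\frac{x^j\mathcal C^{2j+1}}{\sqrt{1-4x}},$$

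where we used $1-x\mathcal C^2=\mathcal C\sqrt{1-4x}$. The coefficient of $x^p$ in $\mathcal C^j/\sqrt{1-4x}$ is $\binom{2p+j}p$, so

$$V(p,k)=\sum_{j=k}^p\binom{2p+1}{p-j}.$$

The island spans $2m-1$ spacings of $2N$ uniform points. Its length is $NY_m$, where $Y_m$ has the beta distribution with parameters $(2m-1,\,2N-2m+2)$. Therefore, for all $N$ and $t$,

$$\langle n(t)\rangle=\frac2{N\binom{2N}N}\sum_{m=1}^N\sum_{k=0}^{N-m}C_{m-1}\,V(N-m,k)\,P\Big(Y_m>\frac{2(2k+1)t}N\Big).\tag{A1}$$

Now set $t=\tau\sqrt N$, $m=yN$ and $k=z\sqrt N$. Then $Y_m\to y$ in probability. Stirling's formula and the central limit theorem give

$$\frac{C_{m-1}V(N-m,k)}{\binom{2N}N}\simeq\frac{\sqrt N}{4m^{3/2}}\operatorname{erfc}\frac z{\sqrt{1-y}}.$$

We also have $V(p,k)\le4^p$, and the probabilities in (A1) sum over $k$ to at most $N\langle Y_m\rangle/2t\le m/2t$. The rescaled sum over $m$ is thus dominated by $Cy^{-1/2}/\tau$. It follows that

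$$\sqrt N\,\langle n(\tau\sqrt N)\rangle\longrightarrow\Phi(\tau)=\frac12\int_0^1\frac{dy}{y^{3/2}}\int_0^{y/4\tau}\operatorname{erfc}\frac z{\sqrt{1-y}}\,dz.\tag{A2}$$

Dominated convergence, after rescaling $y$ by $\tau$ in the first case, gives

$$\Phi(\tau)\simeq\begin{cases}\Gamma(3/4)\,(\pi\tau)^{-1/2}&\text{as }\tau\to0,\\ 1/(4\tau)&\text{as }\tau\to\infty.\end{cases}$$

As a check, setting $\lambda=0$ in (7) gives $\sigma^2=8x(1-x)$ and the same amplitude $\Gamma(3/4)/\sqrt\pi$.

## APPENDIX B: MOTION OF CHARGES IN A NEARLY UNIFORM FIELD

Here we prove the Lemma. We repeatedly use $r/t=Ar^{-\lambda}$.

### Separation of like charges

The minimal distance between neighboring like charges is known to be nondecreasing [6]. We need a local rate of growth, which we obtain in the spirit of nonlinear maximum principles for fractional diffusion [10].

Put $D=C_0(|F|t+r)$ with $C_0$ large, and let $\psi(x)=\min(1,\operatorname{dist}(x,J^c)/D)$. Let $g(s)$ be the largest number not exceeding $r/(10A)$ such that $x'-x\ge g\psi(x)$ for all neighboring like charges $x<x'$.

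The function $g$ is locally Lipschitz between collisions. It does not jump down at a collision, because a new like pair encloses an old one and $g\psi$ has Lipschitz constant less than one.

Suppose that $g<r/(10A)$. Take a pair with $x'-x=d=g\psi(x)$, which we may assume to be positive. Put $R=10Ad\le r$. A like pair with left end $y$ has length at least $d-g|y-x|/D$, and this is at least $d/2$ when $|y-x|\le2R$. By (8),

$$\dot d=\int_{\mathbb R}\varphi(z)K(z)\,dz,\qquad\varphi(z)=1-u(x'+z)+u(x+z).$$

For $|z|<d/2$ we have $\varphi\in\{0,1\}$ almost everywhere. Call this part of the integral $\mathcal I\ge0$. For $z\ge d/2$, set $\Theta(z)=\int_{d/2}^z\varphi$.

*The range $z\le R$.* The negative part of $\varphi(y)$ is at most the number of neighboring $(+,+)$ pairs inside $(x+y,x'+y)$. At most $2z/d$ pairs occur for $0<y<z$. Each occurs on a set of $y$ of measure at most $g(z+d)/D$. Hence

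$$\Theta(z)\ge-\frac{6gz^2}{dD}.$$

*The range $z\ge R$.* By (12),

$$\int_0^z(1-\varphi)=\int_x^{x'}[u(y+z)-u(y)]\,dy\le2Ad\,(1+z/r).$$

Hence $\Theta(z)\ge z-d/2-2Ad(1+z/r)\ge z/2$.

Integration by parts gives $\int_{d/2}^\infty\varphi K=\int_{d/2}^\infty\Theta|K'|$. Negative $z$ are treated in the same way. Thus

$$\dot d\ge\mathcal I+(c-C/C_0)(Ad)^{-\lambda}.\tag{B1}$$

We must also account for the motion of $x$. In (8), the bracket equals $-\varphi(-z)$ for $z<d/2$, and it is $O(\min(z/d,A))$ for $d/2\le z\le r$. Therefore

$$|\dot x|\le\mathcal I+CA(Ad)^{-\lambda}+|F|+r/t.$$

Since $g\le r/A$, this implies

$$\frac gD|\dot x|\le\frac{\mathcal I+C(Ad)^{-\lambda}}{C_0}.$$

Now $\psi\dot g\ge\dot d-g|\dot x|/D$. For large $C_0$, (B1) therefore yields $\dot g\ge c(Ag)^{-\lambda}$ at almost every time when $g<r/(10A)$. Integrating, we find that wherever $\psi=1$, neighboring like charges are at least

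$$d(s)=c\,\frac rA\Big(\frac st\Big)^{1/(1+\lambda)}\tag{B2}$$

apart. This proves (a).

### The force on one particle

Consider a particle at distance at least $D+r$ from $J^c$, and write $d=d(s)$. Define

$$a^+(z)=u(x_i+q_iz)-u(x_i)-\tfrac12,\qquad a^-(z)=u(x_i)-u(x_i-q_iz)-\tfrac12.$$

These are $q_i$ times the net charge within distance $z$ on the island side and on the pit side, respectively. Hence

$$E(x_i)=\int_0^\infty(a^--a^+)K,\qquad\gamma_i=-\int_0^\infty(a^++a^-)|K'|.$$

For $z<d$ the charges alternate, so $a^\pm\in\{0,-1\}$. By (B2) and (12), $|a^\pm|\le Cz/d$ for all $z\ge d$, and $|a^\pm|\le CA$ for $z\le r$. Put $P^\pm=\int_0^d|a^\pm|K$. Since $|K'|\ge K/d$ on $(0,d)$, we obtain

$$|E(x_i)-F-P^++P^-|\le\nu(s),\qquad\gamma_i\ge\frac{P^++P^-}d-Cd^{-1-\lambda},\tag{B3}$$

where $\nu(s)=CA(Ad(s))^{-\lambda}$ satisfies $\int_0^t\nu\le Cr$. Note that $P^+=0$ if the particle's island is longer than $r$, and $P^-=0$ if its pit is.

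### Displacement of the height function

By the symmetry $u\to-u$, assume $F\ge0$. By (B3), the ends of an island longer than $r$ move inward with velocity at most $F+\nu$. The ends of a pit longer than $r$ move outward with velocity at least $F-\nu$. Collisions at these ends can only enlarge the component.

Consequently, if $u_0>h$ within distance $Fs+Cr$ of $x$, then the island containing $x$ covers $[x-r,x+r]$ up to time $s$. If $u_0<h$ within distance $Cr$ of $y$, then the pit containing $y$ covers $[y-Fs-r,\,y+Fs+r]$ at time $s$. Taken over all half-integers $h$, these are the two inequalities in (b).

### Stable survivors

On $[t/2,t]$ we have $d\asymp r/A$, and hence $td^{-1-\lambda}\le CA^\lambda$. Apply (11) with $\mathcal S=\{i\}$ and use (B3). For a stable survivor and $s\ge t/2$,

$$\int_s^t(P^++P^-)\,ds'\le C\,\frac rA\,(\ln w_i+A^\lambda)\le Cr.$$

The first inequality in (B3) now gives (c), as long as the trajectory, followed backward from time $t$, remains where (B3) applies. It does remain there, because the resulting displacement is at most $|F|t+Cr$, which the margin in the Lemma accommodates.

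Finally, let $\mathcal S$ consist of the $M\ge2$ stable survivors in $I$. By (c), they stay in an interval of length $C|I|$ during $[t/2,t]$. Jensen's inequality for their consecutive gaps gives

$$\sum_{i\ne j\in\mathcal S}K(x_i-x_j)\ge cM(M/|I|)^{1+\lambda}.$$

Inserting this and (B3) into (11) yields $t(M/|I|)^{1+\lambda}\le CA^\lambda$. Equivalently, $M\le CA|I|/r$, which is (d). ∎
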